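\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\one}{\mathbf 1}
\newcommand{\diag}{\operatorname{diag}}

\title{A four-family classification of impossible ecologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An ecology is a choice of signs for the growth rates and interaction
coefficients of a Lotka--Volterra system.  It is impossible if no choice
of magnitudes gives a stable equilibrium with every species present.  The
impossible ecologies were previously known only for at most four species.
We determine them for every number of species.  Apart from the trivial
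case in which some species has no source of growth, they form four
explicit families, two of which are governed by the parity of the number
of obligate cycles.  In these families every positive equilibrium has a
positive real eigenvalue.  In the converse direction, we stabilize every
other ecology by a sequence of large rank-one perturbations.
Consequently, there are exactly $24$ nontrivial impossible ecologies on
five species, and $\exp\bigl((1+o(1))\pi\sqrt{2n/3}\bigr)$ on $n$ species.
\end{abstract}

\section{Introduction}

A Lotka--Volterra system describes a community of $n$ self-limiting
species through their growth rates and pairwise interactions
\cite{HofbauerSigmund1998}.  Its \emph{ecology} records which species
grow in isolation and whether each pair is in competition, mutualism, or
predation.  The study of stability from signs alone goes back to
qualitative economics \cite{QuirkRuppert1965}.  For communities there is
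an additional constraint, since the equilibrium must also be positive.

Meng, Horv\'at, Modes, and Haas \cite{Meng2025} asked which ecologies
admit a stable positive equilibrium, and called the exceptions
\emph{impossible}.  They proved that there is one nontrivial exception on
two species and that there are four on three species.  Numerical sampling
left eleven candidates on four species and, in the preprint version,
thirty on five.  Three of the eleven were proved impossible in
\cite{CelikHaas2025}.  \c{C}elik, Isoldi, Portakal, and Zucal
\cite{CelikIsoldi2026} recently proved all eleven impossible, together
with infinite families built from competing mutualistic groups and from
obligate predation cycles.  The question for general $n$ is stated there
as Problem~2.2.

Theorem~\ref{thm:classification} answers it for all $n$: the nontrivial
impossible ecologies are exactly the four families listed in
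Section~\ref{sec:families}.  Up to relabeling, their numbers for
$n=2,\ldots,8$ are
\begin{equation}\label{eq:counts}
 1,\quad 4,\quad 11,\quad 24,\quad 41,\quad 62,\quad 92.
\end{equation}
The first three values agree with the results above.  The fourth shows
that six of the thirty five-species candidates do admit stable
coexistence.  The answer depends on parity.  For example, take $r$ pairs
of obligate mutualists and one species that grows alone, with all other
interactions competitive.  Stable coexistence is possible exactly when
$r$ is even.

The main work is to stabilize every ecology outside the four families.
One step has a parallel in Geneson's counterexample to the target-free clique
conjecture for threshold-linear networks \cite{Geneson2026}.  There, a
large rank-one term leaves positivity of the equilibrium intact and
reduces stability to a compression onto a hyperplane.  We add such a term
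once for each species.  The resulting stability criterion is the classical
one of Fisher and Fuller \cite{FisherFuller1958}, which was applied to
sign patterns in \cite{Johnson1997}.  We show that it is exhaustive for
ecologies: whenever stable coexistence is possible, it can be obtained in
this way.

\section{Ecologies and coexistence criteria}\label{sec:setup}

Let $[n]=\{1,\ldots,n\}$ be the set of \emph{species}, and put
$V=\{0\}\cup[n]$.  We call $0$ the \emph{environment}.  Consider
\begin{equation}\label{eq:lv}
 \dot x_i=x_i\Bigl(a_i-\sum_{j=1}^n b_{ij}x_j\Bigr),
 \qquad i\in[n],\qquad b_{ii}>0.
\end{equation}
As in \cite{Meng2025,CelikIsoldi2026}, all $a_i$ and $b_{ij}$ are nonzero.
The \emph{ecology} of \eqref{eq:lv} is the directed graph $G$ on $V$ with
an arc $0\to i$ when $a_i>0$ and an arc $j\to i$ when $b_{ij}<0$.  This is
a variant of the encoding in \cite{Meng2025}.  Every loopless directed
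graph on $V$ with no arc into $0$ is an ecology.

A vertex $j\in V$ \emph{helps} a species $i$ if $j\to i$, and
\emph{harms} it otherwise.  In particular, each species harms itself.  A
species is \emph{facultative} if $0$ helps it and \emph{obligate} if $0$
harms it.  A set of species is \emph{complete} if each member helps all
the others.  An ecology is \emph{trivial} if some species has no helper,
in which case \eqref{eq:lv} has no positive equilibrium.

A real square matrix is \emph{Hurwitz} if all its eigenvalues have
negative real part.  An ecology is \emph{possible} if some system
\eqref{eq:lv} with that ecology has a positive equilibrium with Hurwitz
Jacobian, and \emph{impossible} otherwise.  Our results show that
requiring only Lyapunov stability gives the same notion; see also
\cite[Proposition~2.1]{CelikIsoldi2026}.

Paths and cycles are directed and have no repeated vertices.  On a given
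cycle, $c^-$ denotes the predecessor of $c$.  A \emph{core} is a strongly
connected component of $G$, other than $\{0\}$, that receives no arc from
outside.  Thus a core consists of obligate species and is harmed by every
outside vertex.  Every species is reachable from $0$ or from a core.  In
a nontrivial ecology each core has at least two members, so each member
lies on a cycle within it.

For $T\subseteq[n]$ and $o\in V\setminus T$, let $G(T;o)$ be the ecology
with species $T$, environment $o$, and the arcs of $G$ that lead from
$T\cup\{o\}$ to $T$.  We will use this with $o$ a species of $G$.

A \emph{row} for a species $i$ is a linear form
$\ell(z)=\sum_{j\in V}\gamma_jz_j$ such that
\begin{equation}\label{eq:row}
 \sum_{j\in V}\gamma_j=0,\qquad
 \gamma_j\geq0\ \text{ if $j$ helps $i$},\qquad
 \gamma_j\leq0\ \text{ if $j$ harms $i$}.
\end{equation}
The rows for $i$ form a convex cone.  It contains $z_j-z_k$ whenever $j$
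helps $i$ and $k$ harms $i$.  A \emph{system} on $T\subseteq[n]$ consists
of one row $\ell_i$ for each $i\in T$.  Its \emph{matrix} $J_T$ has as its
$(i,j)$ entry the coefficient of $z_j$ in $\ell_i$, for $i,j\in T$.

\begin{lemma}\label{lem:rows}
A nontrivial ecology is possible if it has a system on $[n]$ whose matrix
is Hurwitz.
\end{lemma}

\begin{proof}
Add to each $\ell_i$ a small positive multiple of $\sum(z_j-z_k)$, summed
over all helpers $j$ and harmers $k$ of $i$.  The matrix remains Hurwitz,
and the inequalities in \eqref{eq:row} become strict.  Write
$\ell_i=a_iz_0-\sum_jb_{ij}z_j$.  Then \eqref{eq:lv} has ecology $G$.  The
zero-sum condition makes $\one=(1,\ldots,1)$ an equilibrium, and its
Jacobian is $J_{[n]}$.
\end{proof}

We also need some standard consequences of Perron--Frobenius theory
\cite[Chapters 2 and 6]{BermanPlemmons1994}.  A \emph{$Z$-matrix} is a
real square matrix $M$ with nonpositive off-diagonal entries.  Let
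$\tau(M)$ be the least real part of its eigenvalues, a continuous function
of $M$.  Then:
\begin{enumerate}
\item[(Z1)] $\tau(M)$ is an eigenvalue of $M$, and it lies between the
 least and greatest row sums of $M$;
\item[(Z2)] $\tau(M)\leq\tau(M')$ for every principal submatrix $M'$ of
 $M$;
\item[(Z3)] $\tau(M)>0$ if and only if all leading principal minors of
 $M$ are positive.
\end{enumerate}

\section{Four impossible families}\label{sec:families}

A \emph{ring} is a cyclically ordered set of at least two species, each of
which has its predecessor as its only helper.  A \emph{chain} is a list of
species $d_1,\ldots,d_l$, with $l\geq1$, in which $d_{i-1}$ is the only
helper of $d_i$ for $i\geq2$.  The helpers of $d_1$ must be either $0$
alone or, if $l\geq2$, exactly $0$ and $d_l$.  A \emph{top predator} is a
species helped by all other species; it may be facultative or obligate.

The four families consist of the nontrivial ecologies whose species can be
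partitioned into:
\begin{enumerate}
\item[(I)] one or more rings, and any number of facultative top predators;
\item[(II)] an odd number of rings, one chain, and any number of
 facultative top predators;
\item[(III)] a positive even number of rings, one obligate top predator,
 and any number of facultative top predators;
\item[(IV)] a nonempty complete set $C$ of obligate species and a
 possibly empty complete set $C'$, with no arcs between $C$ and $C'$.
\end{enumerate}
Family IV was proved impossible in \cite{CelikIsoldi2026}, where
$Z$-matrix methods were applied to this problem; we include the short
argument.  The cycle families of that paper are special cases of the
following theorem.

\begin{theorem}\label{thm:impossible}
If the ecology of \eqref{eq:lv} belongs to one of the families I--IV, then
the Jacobian at every positive equilibrium has a positive real eigenvalue.
\end{theorem}

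\begin{proof}
At a positive equilibrium $x$, the Jacobian $-\diag(x)B$ is similar to
$J=-B\diag(x)$, where $B=(b_{ij})$.  We have $J_{ij}>0$ exactly when $j$
helps $i$, and row $i$ of $J$ has sum $-a_i$.

In family IV, let $\Sigma$ be diagonal with entries $1$ on $C$ and $-1$ on
$C'$.  Then $-\Sigma J\Sigma$ is a $Z$-matrix.  Its principal submatrix on
$C$ has row sums $a_i+\sum_{j\in C'}J_{ij}<0$.  By (Z1) and (Z2), it has a
negative real eigenvalue, as required.

Now consider families I--III, and suppose that $J$ has no positive real
eigenvalue.  Replace $J$ by $J-\eta I$, with $\eta>0$ small enough to
preserve the signs of all entries and row sums.  Then
\begin{equation}\label{eq:no-root}
 \det(sI-J)>0\qquad(s\geq0).
\end{equation}
Define a permutation $\varphi$ of $[n]$ as follows.  It sends each member
of a ring to its predecessor and fixes each top predator.  On the chain,
if there is one, put $\varphi(d_1)=d_l$ and $\varphi(d_i)=d_{i-1}$ for
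$i\geq2$.  Let row $\varphi(i)$ of $M(s)$ be row $i$ of $J-sI$, negated
when $i$ is a top predator.  The definitions of the three kinds of parts
show that $M(s)$ is a $Z$-matrix for every $s\geq0$.

Let $\kappa$ be the total number of rings and chains, and let $p$ be the
number of top predators.  The sign of $\varphi$ is $(-1)^{n-\kappa-p}$, so
\begin{equation}\label{eq:parity}
 \det M(s)=(-1)^\kappa\det(sI-J).
\end{equation}

We claim that $\tau(M(0))>0$.  In family I, all row sums of $M(0)$ are
positive, and (Z1) applies.  In families II and III, all but one are
positive.  The exceptional row comes from $d_1$ or from the obligate top
predator.  Deleting that row and the column with the same index leaves a
$Z$-matrix with positive row sums.  Moreover, $\kappa$ is even, so
$\det M(0)>0$ by \eqref{eq:no-root} and \eqref{eq:parity}.  Placing the
exceptional index last and using (Z1) and (Z3) proves the claim.

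By \eqref{eq:no-root} and \eqref{eq:parity}, $M(s)$ is nonsingular for all
$s\geq0$.  Hence $\tau(M(s))$ never vanishes, and it stays positive by
continuity.  But for large $s$, the principal submatrix of $M(s)$ on any
ring has negative row sums.  This contradicts (Z1) and (Z2).
\end{proof}

\section{Stabilization by large rank-one terms}\label{sec:tools}

The first lemma is \cite[Lemma~3.1]{Geneson2026}, with the all-ones matrix
replaced by a general rank-one matrix.  The proof follows the one given
there.

\begin{lemma}\label{lem:rank-one}
Let $A\in\mathbb R^{m\times m}$ and $u,v\in\mathbb R^m$, with $v^Tu<0$.
Let $\Pi$ be the projection onto $v^\perp$ along $u$.  If
$D=(\Pi A)|_{v^\perp}$ is Hurwitz, then so is $A+tuv^T$ for all large $t$.
\end{lemma}

\begin{proof}
Put $\gamma=v^Tu$.  In a basis consisting of $u$ and a basis of $v^\perp$,
the matrix of $uv^T$ is $\diag(\gamma,0,\ldots,0)$, and the lower right
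block of $A$ represents $D$.  Hence
\[
 \det(\lambda I-A-tuv^T)=\det(\lambda I-A)-t\gamma\det(\lambda I-D).
\]
After division by $-t\gamma$, this tends to $\det(\lambda I-D)$ uniformly
on compact sets.  By Rouch\'e's theorem, $m-1$ eigenvalues converge to
those of $D$.  The trace tends to $-\infty$, and therefore so does the
real part of the remaining eigenvalue.
\end{proof}

Call a system on $T$ \emph{nested} if, for some ordering of $T$, all
leading principal minors of $-J_T$ are positive.  An \emph{assembly} on
$T$ is a nested system whose rows involve only the variables indexed by
$T\cup\{0\}$.  The empty system is an assembly.  The next lemma is the
Fisher--Fuller theorem \cite{FisherFuller1958} in our setting.

\begin{lemma}\label{lem:assembly}
A nontrivial ecology with an assembly on $[n]$ is possible.
\end{lemma}

\begin{proof}
Positive multiples of rows are rows.  By Lemma~\ref{lem:rows}, it suffices
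to show that if $-J$ has positive leading principal minors, then some
positive row scaling of $J$ is Hurwitz.  We use induction on the order,
the case of order one being clear.  Let $S$ be the Schur complement of
$J_{11}<0$.  The leading principal minors of $-S$ are positive, so
$\Delta S$ is Hurwitz for some positive diagonal $\Delta$.  Apply
Lemma~\ref{lem:rank-one} with $A=\diag(0,\Delta)J$, $u=e_1$, and $v^T$ the
first row of $J$.  In the coordinates $2,\ldots,m$ on $v^\perp$, the
compression is $\Delta S$.  Thus $A+tuv^T=\diag(t,\Delta)J$ is Hurwitz for
large $t$.
\end{proof}

We build nested systems by appending rows.  The \emph{equations} of a
nested system on $T$ are $\ell_i(z)=0$ for $i\in T$.  For $c\notin T$, the
\emph{response to $c$} is their unique solution $z\in\mathbb R^V$ with
$z_c=1$ and all other coordinates outside $T$ equal to zero.  A pair
$(v,w)\in T\times T$ is a \emph{handle at $v$} if $(J_T^{-1})_{wv}<0$.

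The following three moves add species whose variables occur in no earlier
row.  Each makes the new matrix block triangular, so it preserves
nestedness and all existing handles.
\begin{itemize}
\item If $j$ helps $i$, then $i$ can \emph{follow} $j$.  The row is
 $z_j-z_i$, and its equation is $z_i=z_j$.
\item If also $k\ne i$ harms $i$, then $i$ can \emph{amplify $j$ against
 $k$} with gain $\lambda>0$.  The row is $(z_j-z_i)+\lambda(z_j-z_k)$, and
 its equation is
 \[
  z_i=z_j+\lambda(z_j-z_k).
 \]
\item Suppose that $a\to b\to d$ is a path, $d$ harms $b$, and
 $k\notin\{b,d\}$ harms $d$.  The \emph{relay with input $k$} consists of
 the rows $\ell_d=2z_b-z_d-z_k$ and $\ell_b=z_a-z_d$.  In this order, the
 negated diagonal block has leading minors $1$ and $2$.  The equations are
 \[
  z_d=z_a,\qquad z_b=(z_a+z_k)/2.
 \]
\end{itemize}
To \emph{trace} a cycle $Z$ from $c\in Z$ is to let the species of
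$Z\setminus\{c\}$ follow their predecessors, in cyclic order.  This forces
$z_{c^-}=z_c$.

By repeated following, an assembly on $T$ extends to all species reachable
from $T\cup\{0\}$; compare the extension theorem of \cite{Meng2025}.  In
particular, an assembly that meets every core extends to $[n]$.

\begin{lemma}\label{lem:close}
Consider a nested system on $T$, a species $c\notin T$, and the response
$z$ to $c$.
\begin{enumerate}
\item[(a)] If $z_j<z_k$ for a helper $j$ and a harmer $k$ of $c$, then
 appending the row $z_j-z_k$ for $c$ gives a nested system with handle
 $(c,c)$.
\item[(b)] Let $(v,w)$ be a handle, and let $j$ be a helper and $k$ a
 harmer of $v$.  For small $\eta>0$, adding $\eta$ times the form
 $z_j-z_k$ to $\ell_v$ preserves nestedness.  If $z'$ is the new response
 to $c$, then $z'_w-z_w$ has the sign of the number $z_j-z_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
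In (a), the Schur complement of $J_T$ in the new matrix is the value of
the new row at $z$, which is negative.  Its reciprocal is the $(c,c)$
entry of the new inverse.  In (b), let $J'$ be the perturbed matrix.  For
small $\eta$, the leading minors and the $(w,v)$ entry of the inverse keep
their signs.  The conclusion follows from
$J'(z'-z)_T=-\eta(z_j-z_k)e_v$.
\end{proof}

We call the operation in (a) \emph{closing at $c$}.  When applying (b), we
take for $j$ a vertex with positive coefficient in $\ell_v$.  One exists
because $\ell_v$ is nonzero and has coefficient sum zero.

\begin{lemma}\label{lem:predator}
\leavevmode
\begin{enumerate}
\item[(a)] Let $Z$ be a cycle, and let $p\notin Z$ be an obligate species
 that is reachable from $Z$ and harms some $c\in Z$.  The union of $Z$ and
 a shortest path from $Z$ to $p$ carries an assembly with handle $(c,c)$.
\item[(b)] If a core $C$ of a nontrivial ecology is neither a ring nor
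 complete, then some subset of $C$ carries an assembly with a handle.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), trace $Z$ from $c$, and let the interior species of the path
follow their predecessors.  Let $p$ amplify its predecessor against $0$
with gain $1$.  The response to $c$ has $z_p=2>1=z_{c^-}$, so we can close
at $c$.

If (a) does not apply within $C$, then for every cycle $Z\subseteq C$,
each member of $C\setminus Z$ helps all of $Z$.  Take a shortest cycle
$Z\subseteq C$.  If $Z=C$, then $C$ is a ring.  Otherwise some member of
$C\setminus Z$ has a helper in $Z$, and the two form a $2$-cycle.  Any
species on a $2$-cycle in $C$ is helped by all other members of $C$, so
each of its out-neighbors in $C$ also lies on a $2$-cycle.  Strong
connectivity now shows that $C$ is complete.
\end{proof}

The next lemma stabilizes two cycles at once.

\begin{lemma}\label{lem:pair}
Let $Z$ and $Y$ be cycles and $T$ a set of species, the three being
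pairwise disjoint.  Let $c\in Z$, $u\in Y$, and $w\in T$, where $u$ harms
$c$ and $w$ harms $u$.  Suppose that either
\begin{enumerate}
\item[(i)] $T=\{w\}$, the species $w$ is facultative, and $c$ harms $w$;
 or
\item[(ii)] $T$ carries an assembly with a handle $(v,w)$, and $c$ harms
 $v$.
\end{enumerate}
Then $T\cup Z\cup Y$ carries an assembly with handles $(u^-,u^-)$ and
$(c,w)$.
\end{lemma}

\begin{proof}
In case (i), let $w$ amplify $0$ against $c$.  In case (ii), apply
Lemma~\ref{lem:close}(b) with $k=c$; before the perturbation, the response
to $c$ vanishes on $T\cup\{0\}$.  In both cases we obtain a nested system
on $T$ that involves only $T\cup\{0,c\}$, and whose response to $c$ has
$z_w=-\alpha<0$.

Put $y=u^-$ and $\mu=2/\alpha$.  Trace $Z$ from $c$.  Let $u$ amplify $y$
against $w$ with gain $\mu$, and let the other species of
$Y\setminus\{y\}$ follow their predecessors.  When $z_0=0$, the equations
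give
\begin{equation}\label{eq:pair}
 z_{c^-}=z_c,\qquad z_w=-\alpha z_c,\qquad
 z_{y^-}=z_u=(1+\mu)z_y+2z_c.
\end{equation}
The response to $c$ has $z_u=2>z_{c^-}$, so we close at $c$ with the row
$z_{c^-}-z_u$.  This adds the equation $z_u=z_c$.  The response to $y$ now
has $z_{y^-}=-(1+\mu)<z_y$, so we close at $y$ with the row $z_{y^-}-z_y$.
This gives the assembly and the handle $(y,y)$.

To find column $c$ of the inverse, set $z_0=0$, $\ell_c(z)=1$, and all
other rows equal to zero.  The row of $y$ gives $z_u=z_y$, so the row of
$u$ gives $z_y=z_w=-\alpha z_c$.  The row of $c$ then reads
$(1+\alpha)z_c=1$.  Hence $z_w<0$, and $(c,w)$ is a handle.
\end{proof}

A single cycle can be stabilized by treating one of its members as the
environment.

\begin{lemma}\label{lem:base}
Let $Z$ be a cycle, let $c\in Z$, and let $T$ be a set of species disjoint
from $Z$.  Suppose that $G(T;c)$ has an assembly on $T$ with a handle
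$(v,w)$, where $v$ is obligate in $G$ and $w$ harms $c$.  Then $G$ has an
assembly on $T\cup Z$ with handle $(c,c)$.
\end{lemma}

\begin{proof}
The given rows are rows of $G$ that involve only $T\cup\{c\}$.  Their
coefficients sum to zero, so the response to $c$ equals $1$ on
$T\cup\{c\}$.  Lemma~\ref{lem:close}(b), with $k=0$, changes the system so
that this response has $z_w>1$.  Trace $Z$ from $c$, and close at $c$ with
the row $z_{c^-}-z_w$.
\end{proof}

\begin{lemma}\label{lem:finish}
Let $G$ be nontrivial, and let $T$ carry an assembly with a handle at a
species of some core.  Then $G$ has an assembly on $[n]$ if either
\begin{enumerate}
\item[(a)] the number of cores disjoint from $T$ is even; or
\item[(b)] $T$ is contained in the union of the cores.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), take cycles $Z,Y$ in two different cores disjoint from $T$.
A core is harmed by everything outside it, so Lemma~\ref{lem:pair}(ii)
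applies.  The new assembly again has a handle at a species of a core.
Repeat until all cores are met.

In case (b), take a cycle $Z$ in a core disjoint from $T$, and let
$c\in Z$.  Both $0$ and $c$ harm all of $T$.  Replacing $z_0$ by $z_c$ in
every row therefore gives an assembly of $G(T;c)$ with the same matrix.
Lemma~\ref{lem:base} gives an assembly on $T\cup Z$ with a handle, and we
again repeat until all cores are met.
\end{proof}

\section{The complete classification}\label{sec:classification}

We first treat ecologies with one core.

\begin{proposition}\label{prop:one-core}
Let $G$ be nontrivial with exactly one core $C$.  Either $G$ belongs to
family I, II, or IV, or $G$ has an assembly with a handle at a species of
$C$.
\end{proposition}

\begin{proof}
Assume that there is no such assembly.  Each construction below produces
one, and so rules out the configuration under consideration.  By
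Lemma~\ref{lem:predator}(b), $C$ is a ring or is complete.

Let $P$ be the set of species outside $C$ that are reachable from $C$, and
let $Q=[n]\setminus(C\cup P)$.  Every member of $Q$ is harmed by all of
$C\cup P$ and is reachable from $0$ through $Q$.

\medskip\noindent
\emph{Step 1: $P$ consists of facultative top predators.}
By Lemma~\ref{lem:predator}(a), every member of $P$ is facultative.
Suppose that some $p\in P$ is harmed by a species $k\ne p$, and choose
such a $p$ at least distance from $C$.  Then $p$ has a helper $j$ that
lies in $C$ or is a top predator in $P$.  In the first case put $e=j$.  In
the second, take any $e\in C\setminus\{k\}$.  Choose
$c\in C\setminus\{e\}$, with $c=k$ if $k\in C$, and a cycle $Z\subseteq C$
through $c$ and $e$.

Let the successor of $c$ on $Z$ amplify $c$ against $0$ with gain $1$, and
let the rest of $Z\setminus\{c\}$ follow their predecessors.  If
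$j\notin C$, let $j$ follow $e$.  If $k\in P$, let $k$ follow $0$.  If
$k\in Q$, let the species on a path from $0$ to $k$ follow their
predecessors.  Finally, let $p$ amplify $j$ against $k$ with gain $1$.
The response to $c$ has $z_j=z_{c^-}=2$ and $z_k\in\{0,1\}$.  Thus
$z_p\geq3$, and we can close at $c$.

\medskip
From now on, fix a cycle $Z\subseteq C$ and a species $c\in Z$.
Lemma~\ref{lem:pair}(i), through its handle at $c$, gives the following
restriction.
\begin{itemize}
\item[$(*)$] If $Y\subseteq Q$ is a cycle and $g\in Q\setminus Y$ is
 facultative, then $g$ helps all of $Y$.
\end{itemize}
For distinct $x,y\in Q$, say that $x$ \emph{dominates} $y$ if every path
from $0$ to $y$ contains $x$.  This is a strict partial order.  Call $x$
and $y$ \emph{independent} if neither dominates the other.

\medskip\noindent
\emph{Step 2: if there is an independent pair, then $G$ is in family IV.}
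Let $q,q'$ be independent.  Take paths from $0$ to each of them that avoid
the other, and let $S$ be the union of their interiors.  Use following to
put an assembly on $S$.  The species $q$ and $q'$ have helpers $j$ and
$j'$ in $S\cup\{0\}$.  Let $q$ amplify $j$ against $c$ with gain $3$, so
that the response to $c$ has $z_q=-3$.

In each of the following cases we obtain a harmer $b$ of $q'$ whose
response satisfies $z_b\leq-1$, while $z_{c^-}=1$.
\begin{itemize}
\item If $q$ harms $q'$, take $b=q$ and trace $Z$ from $c$.
\item If $P\ne\varnothing$, let some $b\in P$ follow $q$ and trace $Z$
 from $c$.
\item If $C$ is a ring of length at least three, use the relay with input
 $q$ on the path $c\to b\to d$ in $C$.  Let the rest of $C\setminus\{c\}$
 follow their predecessors.
\end{itemize}
Now let $q'$ amplify $j'$ against $b$ with gain $2$.  Then $z_{q'}\geq2$,
and we can close at $c$.  We conclude that $P=\varnothing$, that $C$ is
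complete, and that any two independent species help each other.

Let $L$ be the set of species that belong to an independent pair.  We
claim that a member of $L$ dominates no species.  Suppose that $x,y$ are
independent and $x$ dominates $x'$.  Then $x'$ does not dominate $y$, by
transitivity.  Nor does $y$ dominate $x'$.  Otherwise a path from $0$ to
$x'$ contains both $x$ and $y$, and rerouting its initial segment up to
the later of the two avoids the earlier one.  So $x'$ and $y$ are
independent, and $y\to x'$.  But then $x'$ can be reached through $y$
without using $x$.  This proves the claim.

It follows that the members of $L$ are pairwise independent, so $L$ is
complete, with $|L|\geq2$.  If $L=Q$, then $G$ is in family IV.  Otherwise
every member of $Q\setminus L$ dominates all of $L$.  Take a facultative
$g\in Q$.  Nothing dominates $g$, so $g\notin L$ and $g$ dominates every
other member of $Q$.  In particular, those species are obligate.  By
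$(*)$, the species $g$ helps all of $L$.  No other species can then
dominate a member of $L$, so $Q=L\cup\{g\}$.

Suppose that some $x\in L$ harms $g$, and take $y\in L\setminus\{x\}$.
Use the relay on $0\to g\to x$ with input $c$, let $y$ amplify $g$ against
$0$ with gain $3$, and trace $Z$ from $c$.  The response to $c$ has
$z_g=1/2$ and $z_y=2$, so we can close at $c$.  Hence $Q$ is complete, and
$G$ is in family IV.

\medskip\noindent
\emph{Step 3: if there is no independent pair, then $Q$ is empty or a
chain.}
List $Q$ as $d_1,\ldots,d_l$ in the order of domination, and put $d_0=0$.
The only path from $0$ to $d_s$ is $d_0,d_1,\ldots,d_s$.  Thus, for $i<s$,
the arc $d_i\to d_s$ is present exactly when $s=i+1$.

Consider a backward arc $d_s\to d_i$, with $1\leq i<s$.  It creates the
cycle $Y=(d_i,\ldots,d_s)$.  If $i\geq2$, then the facultative species
$d_1$ harms $d_s$, contrary to $(*)$.  So all backward arcs end at $d_1$.
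Suppose that $i=1$ and $s<l$.  Then $p=d_{s+1}$ is helped by $d_s$ and
harms $d_2$.  Since $c$ harms $p$, this species is obligate in
$G(Y\cup\{p\};c)$.  Lemma~\ref{lem:predator}(a) gives an assembly of that
ecology with handle $(d_2,d_2)$.  The species $d_2$ is obligate in $G$ and
harms $c$, so Lemma~\ref{lem:base} gives an assembly of $G$ with a handle
at $c$.  The only backward arc that remains allowed is $d_l\to d_1$.

\medskip\noindent
\emph{Step 4: the conclusion when $Q$ is empty or a chain.}
If $C$ is a ring, then $G$ is in family I or II.  Otherwise $C$ is
complete and contains three species, which we label $1,2,3$.  Let $2$
follow $1$, and let $3$ amplify $1$ against $0$ with gain $3$.  The
response to $1$ has $z_2=1$ and $z_3=4$.

If there is a species $b\in P$, let it follow $3$.  If $Q$ is not
complete, then $l\geq2$ and $d_l$ harms $b=d_{l-1}$.  In that case let
$d_1,\ldots,d_{l-2}$ follow their predecessors, and use the relay on
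$d_{l-2}\to d_{l-1}\to d_l$ with input $3$.  Either construction gives
$z_b\geq2>z_2$, so we can close at $1$.  Hence $P$ is empty and $Q$ is
complete, which puts $G$ in family IV.
\end{proof}

\begin{theorem}\label{thm:classification}
For every $n$, a nontrivial ecology on $n$ species is impossible if and
only if it belongs to one of the families I--IV.  Every other nontrivial
ecology has an assembly on $[n]$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:impossible} and Lemma~\ref{lem:assembly}, it suffices
to take a nontrivial $G$ with no assembly on $[n]$ and show that it lies
in one of the families.  Let $r$ be the number of cores, let $U$ be their
union, and put $R=[n]\setminus U$.  If $r=0$, the empty assembly extends
to $[n]$.  If $r=1$, Proposition~\ref{prop:one-core} applies.  Assume that
$r\geq2$.  By Lemma~\ref{lem:finish}, $G$ has no \emph{seed}, meaning an
assembly that has a handle at a species of $U$ and either lies in $U$ or
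misses an even number of cores.

\medskip\noindent
\emph{The shape of the cores.}
We claim that either all cores are rings, or $r=2$ and both are complete.
By Lemma~\ref{lem:predator}(b), each core is a ring or is complete.
Suppose that a complete core contains three species $1,2,3$.

If $r\geq3$, take cycles $Z,Y$ in two other cores, and put
$T=\{2\}\cup Z\cup Y$.  In $G(T;1)$, the species $2$ is facultative and is
harmed by $Z$.  Lemma~\ref{lem:pair}(i) gives an assembly of $G(T;1)$ with
a handle $(y,y)$, where $y\in Y$.  Lemma~\ref{lem:base}, applied to the
cycle $(1,3)$ with $c=1$, gives a seed inside $U$.

If $r=2$ and the other core is a ring of length at least three, take a
path $a\to b\to d$ in that ring.  Let $2$ amplify $1$ against $0$ with
gain $1$, and let $3$ amplify $1$ against $a$ with gain $4$.  Use the
relay on $a\to b\to d$ with input $3$, and let the remaining species of
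the ring, other than $a$, follow their predecessors.  When $z_0=0$, the
equations give
\[
 z_2=2z_1,\qquad z_b=\frac{5z_1-3z_a}{2},\qquad z_{a^-}=z_a.
\]
The response to $1$ has $z_2=2<5/2=z_b$, so we close at $1$ with the row
$z_2-z_b$.  The response to $a$ then has $z_1=3>1=z_{a^-}$, so we close at
$a$.  This is again a seed inside $U$, and the claim follows.

\medskip\noindent
\emph{An even number of cores.}
If $R=\varnothing$, the claim puts $G$ in family I or IV.  Suppose that
$R\ne\varnothing$.  Every facultative species is helped by all of $U$,
since otherwise Lemma~\ref{lem:pair}(i) gives a seed meeting exactly two
cores.  Consequently, all of $R$ is reachable from $U$.

Let $C$ be a core, and let $c$ belong to another core.  Let $W$ be the set
of species of $R$ that can be reached from $C\cup\{c\}$ by a path whose
later vertices lie in $R$.  The ecology $G(C\cup W;c)$ is nontrivial, and
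its only core is $C$.  If it had an assembly with a handle at a species of
$C$, then Lemma~\ref{lem:base}, applied to a cycle through $c$, would give
a seed meeting exactly two cores.  So Proposition~\ref{prop:one-core} puts
it in family I, II, or IV.  In each of these cases, a species of $W$
reachable from $C$ is helped by $c$ and by all other members of $C\cup W$.
Moreover, such a species can exist only if $C$ is a ring.

Since $c$ was arbitrary, any species of $R$ with a helper in $U$ is helped
by all of $U$.  Hence, for every choice of $C$ and $c$, we have $W=R$, and
all of $R$ is reachable from $C$.  Thus all cores are rings, and $R$
consists of top predators.  If two of these predators were obligate, we
could apply Lemma~\ref{lem:predator}(a) to each of them, using two
different rings.  The two assemblies would be disjoint, and their union
would be a seed.  So at most one is obligate, and $G$ is in family I or
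III.

\medskip\noindent
\emph{An odd number of cores.}
Now $r\geq3$, and all cores are rings.  No obligate species of $R$ is
reachable from a core, since Lemma~\ref{lem:predator}(a) would give a seed
meeting exactly one core.  It follows that all of $R$ is reachable from
$0$.  For each core $C$, the ecology $G(C\cup R;0)$ is therefore
nontrivial with the single core $C$.  As there is no seed,
Proposition~\ref{prop:one-core} puts it in family I, II, or IV.

Thus $R$ splits into sets $P_C$ and $Q_C$.  The members of $P_C$ are
facultative and are helped by all other members of $C\cup R$.  The members
of $Q_C$ are harmed by all of $C\cup P_C$.  Within $G(C\cup R;0)$, the set
$Q_C$ is empty, or is a chain, or is complete with $P_C=\varnothing$.

Suppose that $g\in P_C\cap Q_{C'}$ for two cores $C,C'$.  Take a third
core $C''$ and a species $c\in C$.  In $G(\{g\}\cup C'\cup C'';c)$, the
species $g$ is facultative and is harmed by $C'$.
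Lemma~\ref{lem:pair}(i) gives an assembly of this ecology with a handle
$(y,y)$, where $y\in C''$.  Lemma~\ref{lem:base}, applied to the cycle
$C$, gives a seed meeting exactly three cores.  So the sets $P=P_C$ and
$Q=Q_C$ do not depend on $C$.  If $Q$ is empty or a chain, then $G$ is in
family I or II.

It remains to exclude the case in which $Q$ is complete and is neither
empty nor a chain.  Since $Q$ contains a facultative species $g$, either
$|Q|\geq3$ or $Q$ consists of two facultative species.  Take three cores
$C_1,C_2,C_3$ and a species $c\in C_3$.  By Lemma~\ref{lem:pair}(i), the
set $\{g\}\cup C_1\cup C_2$ carries an assembly with a handle $(y,y)$,
where $y\in C_2$.

If $|Q|\geq3$, apply Lemma~\ref{lem:pair}(ii) with $Z=C_3$ and with $Y$ a
$2$-cycle in $Q\setminus\{g\}$.  If $Q=\{g,g'\}$, use
Lemma~\ref{lem:close}(b) with $k=c$ to make the response to $c$ satisfy
$z_y<0$.  Let $g'$ amplify $0$ against $y$, with gain large enough that
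$z_{g'}>1$.  Then trace $C_3$ from $c$ and close at $c$.  In both cases
the resulting assembly meets exactly three cores and has a handle at $c$.
It is a seed, and this contradiction completes the proof.
\end{proof}

The four families can be recognized from the strongly connected components
and the helper sets, so possibility is decidable in $O(n^2)$ steps.  They
can also be counted.  Let $p(n)$ be the partition function.  Among the
partitions of $m\geq2$ with all parts at least two, let $p_{\rm o}(m)$ and
$p_{\rm e}(m)$ count those with an odd and an even number of parts.
Following \cite{Meng2025}, call a possible ecology \emph{irreducible} if
deleting a species never leaves a possible ecology.  The last assertion
below proves the rarity observed numerically in that paper.

\begin{corollary}\label{cor:count}
Let $f(n)$ be the number of nontrivial impossible ecologies on $n$
species, up to relabeling.  For $n\geq5$,
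\begin{equation}\label{eq:formula}
 f(n)=p(n)-1
 +\sum_{m=2}^{n-1}\bigl[(2n-2m-1)\,p_{\rm o}(m)+p_{\rm e}(m)\bigr]
 +\binom{n-1}{2}+\Bigl\lfloor\frac n2\Bigr\rfloor.
\end{equation}
In particular, $\log f(n)\sim\pi\sqrt{2n/3}$.  For $n\geq2$, there are at
most $2^{2n-1}f(n-1)$ irreducible ecologies.  The impossible and
irreducible ecologies together form a fraction $2^{-n^2+O(n\log n)}$ of
the nontrivial ones.
\end{corollary}

\begin{proof}
A member of family I corresponds to a partition of $n$ that has a part
larger than one, with the parts equal to one standing for top predators.
In family II, if the rings contain $m$ species in total, there are
$2(n-m)-1$ choices of chain.  In family III, the ring lengths determine
the ecology.  Family IV has $\binom{n-1}{2}$ members with a facultative
species and $\lfloor n/2\rfloor$ without one.

Families I--III are pairwise disjoint.  If a member of one of them also
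lies in family IV, it has no top predators outside its rings and chain,
and it has at most two parts, each of size at most two.  The overlap has
size $1,1,2$ for $n=2,3,4$ and is empty for $n\geq5$.  This proves
\eqref{eq:formula} and gives the values \eqref{eq:counts}.  Since
$p(n)-1\leq f(n)=O(n^2p(n))$, the growth rate follows from
$\log p(n)\sim\pi\sqrt{2n/3}$ \cite{HardyRamanujan1918}.

Suppose that $G$ is nontrivial and that deleting any one species leaves a
trivial ecology.  Then each species is the only helper of some other
species, so $G$ is a union of rings and is impossible.  An irreducible
ecology therefore arises by adding a species to a nontrivial impossible
one, which requires $2n-1$ choices of sign.  Finally, the number of
nontrivial ecologies up to relabeling lies between $(2^n-1)^n/n!$ and
$2^{n^2}$.
\end{proof}

\end{document}
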